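\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\Aug}{\mathop{\mathrm{Aug}}\nolimits}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}

\begin{document}
\title[Greedy synchronization]{Greedy synchronization of automata with simple augmentation modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cubic Pin--Frankl bound on the length of reset words comes from the greedy algorithm, which repeatedly applies a shortest word that shrinks the current image. We show that this algorithm can exceed the \v Cern\'y bound by a polynomial factor. For every large $n$ we construct a two-letter automaton with $n$ states, whose augmentation module is simple over every field, on which every run of the algorithm has length $\Omega(n^{5/2})$. Looking ahead does not repair this: any strategy that applies shortest words to $\ell$ states at a time needs $\Omega(n^{5/2}/\ell)$ letters. We also show that compressing a set that omits $d$ states can take $\Omega(d^{3/2})$ letters, however large $n$ is, which disproves a conjecture of Wang and Dong.
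\end{abstract}
\maketitle

\section{Introduction}
Much of the interest in linear representations of transformation monoids comes from automata theory; see~\cite[Chapter~13]{Ste}. An automaton is synchronizing if some word, called a reset word, sends all of its states to one state. The \v Cern\'y conjecture~\cite{Cer} predicts that a synchronizing automaton with $n$ states has a reset word of length at most $(n-1)^2$. No quadratic bound is known. The surveys~\cite{Vol,Szy26} describe the problem and its relatives.

The augmentation module of an automaton consists of the linear combinations of states with coefficient sum zero. If the rational augmentation module of a permutation group is simple, then adjoining any singular map to the group gives a synchronizing automaton~\cite{AS}. This observation is one source of the theory of synchronizing groups~\cite{ACS}. Shahzamanian and Steinberg~\cite{SS}, motivated in part by the lengths of reset words, characterized the transformation monoids with simple augmentation module. It is natural to ask whether simplicity, or synchronization alone, forces one of the standard constructions of reset words to have quadratic length.

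There are two such constructions. The extension method enlarges the preimage of a state step by step. Kisielewicz and Szyku\l a~\cite{KS} showed that one step can require a quadratic number of letters. The compression method shrinks the image of the state set step by step, and it underlies the bounds for arbitrary automata. Pin~\cite{Pin} and Frankl~\cite{Fra} proved that a compressible set omitting $d$ states is compressed by a word of length at most $\binom{d+2}{2}$. Hence the greedy algorithm, which always takes a shortest compressing word, returns a reset word of length at most $(n^3-n)/6$. Szyku\l a~\cite{Szy18} and Shitov~\cite{Shi} lowered the constant by combining compression with avoiding words. Merging one pair of states at a time by a shortest word is also the basis of standard algorithms~\cite{Epp,Rom}.

Kisielewicz, Kowalski and Szyku\l a~\cite[Problem~2]{KKS} asked how long the output of the greedy algorithm can be. The largest lower bound we know of has order $n^2\log n$ and comes from the \v Cern\'y automata; see~\cite{Vol}. Gusev, Jungers and Pr\r u\v sa~\cite{GJP} proved a matching upper bound for cyclic, regular and strongly transitive automata. Ananichev and Gusev~\cite{AG} showed that the algorithm approximates the shortest reset word badly, but that concerns a ratio and not the length itself. These results leave open the possibility that a better analysis of the greedy algorithm would prove the \v Cern\'y conjecture up to a logarithmic factor.

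In this paper we rule that out. For every large $n$ we construct a two-letter automaton with $n$ states, with simple augmentation module over every field, on which every run of the greedy algorithm has length at least a constant times $n^{5/2}$. The bound holds for every rule that chooses a pair of states and merges it by a shortest word. More generally, a strategy that treats $\ell$ states at a time needs a constant times $n^{5/2}/\ell$ letters (Theorem~\ref{main}). So a strategy of this kind can be quadratic only if it handles on the order of $\sqrt n$ states at once. We also show that the Pin--Frankl estimate $\binom{d+2}{2}$ cannot be replaced by anything of smaller order than $d^{3/2}$, even for sets containing almost all the states. Our automata satisfy the \v Cern\'y bound, and we do not improve the general upper bound on reset words.

The automata consist of a circular track and a reservoir of states. As in the \v Cern\'y automata~\cite{Cer}, two points on the track can be brought closer by only one place per revolution. A point leaving the reservoir always lands in a gap of width about $\sqrt n$, so it needs about $\sqrt n$ revolutions to meet another point. A short reset word lets many points make this journey together. A word that is shortest for a few chosen points never pays to bring the others along. A reservoir and two parallel tracks also appear in the examples of Wang and Dong~\cite{WD}, where the compression lengths are linear.

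Section~\ref{prelim} fixes terminology. In Section~\ref{automata} we define the automata and prove that their augmentation modules are simple. The lower bound is proved in Section~\ref{lower}. The last section treats large subsets and gives the counterexample to the conjecture in~\cite{WD}.

\section{Preliminaries}\label{prelim}
\subsection{Automata and transformation monoids}
An automaton is a finite set $\Omega$ of states with a right action of the free monoid on a finite alphabet. The maps induced by words form its transformation monoid $M$. The automaton is strongly connected if $M$ is transitive on $\Omega$. A word $u$ \emph{identifies} states $x$ and $x'$ if $xu=x'u$, and it \emph{compresses} $S\subseteq\Omega$ if $\abs{Su}<\abs S$. It is a \emph{reset word} if $\abs{\Omega u}=1$. The length of $u$ is written $\abs u$.

It is convenient to put a \emph{token} on a state $x$ and let it move as a word is read, so that after $u$ it sits on $xu$.

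\subsection{Transformation modules}
For a field $\F$, the vector space $\F\Omega$ is a right $\F M$-module. We write $w(x)$ for the coefficient of $x$ in $w\in\F\Omega$. The augmentation module $\Aug(\F\Omega)$ is the submodule spanned by the differences $x-x'$ of states. If $W$ is any submodule, then the relation $x-x'\in W$ is a congruence on $\Omega$, that is, an equivalence relation preserved by every word.

If $M$ is not a group and $\Aug(\F\Omega)$ is simple, then the automaton has a reset word~\cite[Theorem~3.4]{SS}. For our automata we shall write one down.

\subsection{Local reset words}
Let $X\subseteq\Omega$. A word $u$ is \emph{minimal on $X$} if no shorter word identifies all the pairs of states of $X$ that $u$ identifies. A reset word is \emph{$\ell$-local} if it has a factorization $u_1u_2\cdots u_s$ in which each $u_j$ is minimal on some subset of $\Omega u_1\cdots u_{j-1}$ with at most $\ell$ elements.

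The greedy algorithm takes $u_j$ to be a shortest word compressing $\Omega u_1\cdots u_{j-1}$. Such a word is minimal on any pair of this set that it identifies. So the output is $2$-local, however ties are broken. The same is true of any algorithm that chooses a pair in the current image, by any rule, and applies a shortest word identifying it.

An algorithm that synchronizes $\ell$ states at a time by shortest words produces $\ell$-local words. An algorithm that always applies a shortest word reducing the size of the image by at least $h$ produces $2h$-local words, since such a reduction is witnessed by $h$ identified pairs.

\section{The automata and their augmentation modules}\label{automata}
Fix integers $m\geq2$ and $p\geq1$, and put
\[
c=2m^2,\qquad r=c-2m,\qquad k=2c-m.
\]
The state set $\Omega$ of the automaton $\A(m,p)$ is the disjoint union of
\begin{align*}
A&=\{a_0,\ldots,a_{2c}\},& B&=\{b_1,\ldots,b_r\},\\
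Y&=\{y_0,\ldots,y_{k-1}\},& Z&=\{z_1,\ldots,z_p\}.
\end{align*}
Thus there are $10m^2-3m+1+p$ states. There are two letters, $t$ and $f$. The letter $t$ fixes $Z$ pointwise and acts on the other states by
\begin{gather*}
b_r\to\cdots\to b_1\to a_0,\qquad y_0\to\cdots\to y_{k-1}\to a_0,\\
a_0\to a_1\to\cdots\to a_{2c}\to a_{c+1}.
\end{gather*}
For $0\leq i<c$ let
\[
\psi(i)=r-i+\lceil i/m\rceil .
\]
This function is non-increasing, with $\psi(0)=\psi(1)=r$ and $\psi(c-1)=1$. The letter $f$ fixes $B$ pointwise and acts on the other states by
\begin{gather*}
a_i\to b_{\psi(i\bmod c)}\quad(0\leq i<2c),\qquad Y\cup\{a_{2c}\}\to z_1,\\
z_1\to z_2\to\cdots\to z_p\to y_0 .
\end{gather*}
The automaton is strongly connected, because there is a closed path running through $B$, $A$, $Z$ and $Y$ in this order, then to $a_0$ and back to $b_r$.

We call $U=Z\cup\{y_0\}$ the \emph{reservoir}, and put $R=U\cup B$. Then $\Omega f=R$, and $f$ permutes $U$ cyclically. The \emph{phases} of $a_i$, $b_j$ and $y_i$ are the residues modulo $c$ of $i$, $-j$ and $i-k$, respectively. The letter $t$ increases phases by one. It rotates the cycle $\Gamma=\{a_{c+1},\ldots,a_{2c}\}$, which has one state of each phase.

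A \emph{block} is a word $t^if$ with $i\geq0$. It is \emph{short} if $i<k$ and \emph{long} otherwise. Every block maps $R$ into $R$.

\begin{lem}\label{blocks}
The following statements hold.
\begin{enumerate}
\item Every power of $t$ is injective on $R$.
\item A short block permutes $U$ and maps $B$ into $B$. Every block maps $Z$ injectively into $U$.
\item If a block identifies two distinct states of $R$, then their common image lies in $B$.
\item For each long block $\beta$ there is a short block $\beta'$ with $\abs{\beta'}\leq\abs\beta-c$ such that $b\beta'=b\beta$ whenever $b\in B$ and $b\beta\in B$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The states of $B\cup\{y_0\}$ have phases $-1,\ldots,-r$ and $-(c-m)$. These are distinct because $r<c-m$. The states of $Z$ are fixed by $t$ and have no other preimages.

(2) If $i<k$, then $y_0t^if=z_1=y_0f$. Moreover $Bt^i\subseteq A\cup B$ does not contain $a_{2c}$, since $k<2c$. On $Z$ every block acts as $f$.

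(3) Each state of $U$ other than $z_1$ has just one preimage under $f$. The preimage of $z_1$ is $Y\cup\{a_{2c}\}$. The set $Rt^i$ meets this preimage only in $y_i$ if $i<k$, and at most in $a_{2c}$ if $i\geq k$. Now use (1).

(4) Let $\beta=t^if$. Choose $i'\equiv i\pmod c$ with $r\leq i'<r+c$, and put $\beta'=t^{i'}f$. Since $r+c<k\leq i$, the block $\beta'$ is short and $i'\leq i-c$. Suppose that $b$ and $b\beta$ lie in $B$. Then $bt^i$ and $bt^{i'}$ lie in $A\setminus\{a_{2c}\}$ and have the same phase, so $f$ identifies them.
\end{proof}

\begin{prop}\label{reset}
Let $v=(tf)^{r-1}t^2f$. Then $Bv^{r-1}=\{b_r\}$ and $Uv^{r-1}=U$. If $n$ is the number of states, then $\A(m,p)$ has a reset word of length at most $(n-1)^2$.
\end{prop}

\begin{proof}
The block $tf$ acts on $B$ as the cycle $b_r\to\cdots\to b_1\to b_r$. The block $t^2f$ sends $b_j$ to $b_{j-2}$ for $j\geq3$, and it sends $b_1$ and $b_2$ to $b_r$. Hence $v$ fixes $b_r$ and acts by $b_{r-1}\to\cdots\to b_1\to b_r$. It permutes $U$ because it is a product of short blocks. This proves the first assertion.

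The block $t^kf$ maps $B$ into $B$ and acts by $z_1\to\cdots\to z_p\to y_0\to b_r$. Therefore $f(t^kf)^{p+1}v^{r-1}$ is a reset word. Its length is
\[
1+(p+1)(k+1)+(r-1)(2r+1).
\]
This is at most $(n-1)^2$, since $n-1\geq(p+1)+(k+1)+2r$.
\end{proof}

\begin{thm}\label{simple}
The augmentation module of $\A(m,p)$ is simple over every field.
\end{thm}

\begin{proof}
Let $W$ be a non-zero submodule of $\Aug(\F\Omega)$. Let $e=t^N$, where $N>k+c$ is a multiple of $c$. Then $e$ fixes $Z$ and sends every other state to the state of $\Gamma$ with the same phase.

First we show that $w(y_0)\neq0$ for some $w\in W$. Suppose not. For every $w$ we have
\begin{gather*}
(wf)(y_0)=w(z_p),\qquad (wf)(z_{i+1})=w(z_i),\\
(wf)(z_1)=w(a_{2c})+\sum_{y\in Y}w(y).
\end{gather*}
Hence all elements of $W$ vanish on $Z$ and have coefficient sum zero on $Y\cup\{a_{2c}\}$. For $w\in W$, the vectors $wet^j$ belong to $W$ and are supported on $\Gamma$, so they vanish at $a_{2c}$. As $t$ rotates $\Gamma$, we get $we=0$. Thus $We=0$.

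Next, for $w\in W$ the vector $wf\in W$ is supported on $R$ and vanishes on $U$, so it is supported on $B$. Since $e$ is injective on $B$ and $wfe=0$, we get $wf=0$. Thus $Wf=0$.

Because $t$ is nilpotent on $W$, there is a non-zero $w\in W$ with $wt=0$. The only fibres of $t$ with more than one element are $\{y_{k-1},b_1\}$ and $\{a_{2c},a_c\}$. So
\[
w=\lambda(y_{k-1}-b_1)+\mu(a_{2c}-a_c),\qquad 0=wf=\lambda(z_1-b_1)+\mu(z_1-b_r).
\]
This gives $\lambda=\mu=0$, a contradiction.

Now $t^{k+c}$ sends $y_0$ to $a_c$, and it sends every other state outside $Z$ into $\Gamma$. Therefore
\[
w(1-e)t^{k+c}=w(y_0)(a_c-a_{2c})\qquad(w\in\F\Omega),
\]
and so $a_c-a_{2c}\in W$. Write $x\sim x'$ if $x-x'\in W$. Applying $f$ to $a_c\sim a_{2c}$ gives $b_r\sim z_1$. Powers of $t$ then show that every state of $A\cup B$ is equivalent to $z_1$. Powers of $f$ show that every state of $U$ is equivalent to $b_r$. Finally, applying $t^i$ to $y_0\sim b_r$ shows that $y_i$ is equivalent to a state of $A\cup B$. Hence all states are equivalent and $W=\Aug(\F\Omega)$.
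\end{proof}

\begin{rmk}
No non-empty word has both $y_0$ and $y_1$ in its image. So the monoid of $\A(m,p)$ is another example of the phenomenon found in~\cite{SS}: it has a simple augmentation module without being $2$-transitive.
\end{rmk}

\section{The lower bound for local reset words}\label{lower}
Throughout this section the automaton is $\A(m,p)$. We first show that a token in the reservoir cannot meet another token quickly. We then show that a minimal word takes few tokens out of the reservoir.

Fix a word $u$, and continue it by infinitely many letters $t$. \emph{Time} is the number of letters $t$ read so far. For $s\geq1$, let $\varepsilon(s)$ be the number of letters $t$ strictly between the $s$-th $t$ and the first $f$ after it, with $\varepsilon(s)=\infty$ if there is no such $f$. Define
\[
\Phi(s)=s+r+\left\lceil\frac{\min\{\varepsilon(s),c\}}{m}\right\rceil .
\]
Clearly $\Phi(s)\geq s+r$. Since $\varepsilon(s+g)\geq\varepsilon(s)-g$, we have $\Phi(s+g)\geq\Phi(s)+g-1$ for $1\leq g\leq m$. In particular $\Phi$ is non-decreasing, and therefore
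\begin{equation}\label{slow}
s'\geq s+g\ \Longrightarrow\ \Phi(s')\geq\Phi(s)+g-1\qquad(1\leq g\leq m).
\end{equation}

Consider a token that starts in $R$. It \emph{arrives} at time $s$ if the $s$-th $t$ moves it to $a_0$, $a_c$ or $a_{2c}$. The arrival is \emph{fresh} if the token comes from $y_{k-1}$. It is \emph{initial} if it is the first arrival of a token that starts in $B$; in that case $s\leq r$. It is a \emph{return} if $s=\Phi(s')$, where $s'$ is the time of the previous arrival of the token.

\begin{lem}\label{return}
If a token arrives at time $s$, then it next arrives at time $\Phi(s)$, unless it is on $a_{2c}$ and $\varepsilon(s)=0$. Every arrival is fresh, initial or a return.
\end{lem}

\begin{proof}
If $\varepsilon(s)\geq c$, then the token moves along $A$ and next arrives at time $s+c=\Phi(s)$. Suppose that $\varepsilon(s)=i<c$. The next $f$ finds the token on a state of $A$ of phase $i$. Unless this state is $a_{2c}$, the token is sent to $b_{\psi(i)}$. Letters $f$ do not move it while it is in $B$, so it next arrives at time $s+i+\psi(i)=\Phi(s)$.

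In the remaining case the token is sent to $z_1$. The next arrival of a token in $U$, if there is one, is fresh. This also accounts for the first arrival of a token that starts in $U$.
\end{proof}

\begin{lem}\label{gap}
Let two tokens start in $R$. Suppose that one of them has a fresh arrival at time $s$ and that they have not met before it. Then the other has no arrival at a time $s'$ with $\abs{s-s'}<m$.
\end{lem}

\begin{proof}
The $k$ letters ending with the $s$-th $t$ are all equal to $t$. Just before them, at time $s-k$, the first token is on $y_0$. This moment is the start of the word or follows a letter $f$, so the second token is then in $R\setminus\{y_0\}$.

If the second token is in $Z$, then it stays there until time $s$. It has no arrival strictly between the times $s-k$ and $s+k$.

Suppose that it is on $b_j$. It arrives on $a_0$ at time $s-k+j$, and then on $a_c$ at time
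\[
s-k+j+c\leq s-k+r+c=s-m.
\]
By Lemma~\ref{return}, its next arrival is at time $\Phi(s-k+j+c)\geq\Phi(s-k+c+1)$. Now $\varepsilon(s-k+c+1)\geq k-c-1=c-m-1$, and $\lceil(c-m-1)/m\rceil=2m-1$. Hence
\[
\Phi(s-k+c+1)\geq s-k+c+r+2m=s+m. \qedhere
\]
\end{proof}

\begin{prop}\label{far}
Let $x\in U$ and $x'\in R$ be distinct. If $xu=x'u$, then $\abs u\geq m^3$.
\end{prop}

\begin{proof}
Put tokens on $x$ and $x'$. We may assume that they first meet at the end of $u$. By Lemma~\ref{blocks}(1) and (3), they meet in $B$. So their next arrival is at a common time $s_0=s_0'\leq\abs u+r$, and it is not fresh. Every fresh arrival up to time $s_0$ therefore precedes the meeting.

Let $0\leq i\leq m-1$. Suppose that the two tokens have arrivals at times $s_i,s_i'\leq s_0$, respectively, with $\abs{s_i-s_i'}\leq i$. By Lemma~\ref{gap}, neither arrival is fresh. The first token has no initial arrival and cannot arrive before time $k$. So its arrival at $s_i$ is a return, and $s_i\geq k+r$. It follows that $s_i'>r$, so the arrival at $s_i'$ is a return as well. Write
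\[
s_i=\Phi(s_{i+1}),\qquad s_i'=\Phi(s_{i+1}'),
\]
where $s_{i+1}$ and $s_{i+1}'$ are the previous arrival times. If $i\leq m-2$, then \eqref{slow} with $g=i+2$ gives $\abs{s_{i+1}-s_{i+1}'}\leq i+1$.

Thus the construction continues up to $i=m-1$. We obtain
\[
s_0\geq s_{m-1}+(m-1)r\geq k+mr.
\]
Hence $\abs u\geq k+(m-1)r\geq mr=2m^2(m-1)\geq m^3$.
\end{proof}

\begin{lem}\label{minimal}
Suppose that $\ell\leq p\leq4c$. Let $X\subseteq R$ have at most $\ell$ elements, and let $u$ be minimal on $X$. Then $u$ is a product of blocks, of which at most $20\ell$ are long. If at least one is long, then $\abs u\geq m^3$.
\end{lem}

\begin{proof}
By Lemma~\ref{blocks}(1) and minimality, $u$ does not end in $t$. So $u=\beta_1\cdots\beta_s$ is a product of blocks. Let $N$ be the number of long ones.

A \emph{cluster at stage $j$} is a fibre of the restriction of $\beta_1\cdots\beta_j$ to $X$. Its \emph{position} at stage $j$ is its image, which is a state of $R$. A given cluster exists during an interval of stages. Call it \emph{transient} if it does not exist at stage $s$, that is, if it is eventually merged into a larger cluster. Ordered by inclusion, the clusters form a forest with at most $\ell$ leaves in which every other vertex has at least two children. So fewer than $2\ell$ clusters are transient. By Lemma~\ref{blocks}(3), every merger takes place in $B$.

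Suppose that a transient cluster is in $U$ at some stage of its existence. Let $j_1$ and $j_2$ be the first and last such stages, and call the cluster \emph{idle} at the stages $j_1,\ldots,j_2$. Mark the block $\beta_{j_2+1}$, which takes the cluster from $U$ to $B$. If $j_1>0$, then the cluster already exists at stage $j_1-1$, since mergers take place in $B$. In that case also mark $\beta_{j_1}$, which takes it from $B$ to $U$.

Let $E$ be the number of marked blocks, so that $E\leq4\ell$. By Lemma~\ref{blocks}(2), marked blocks are long. Also, a block can take a cluster from $U$ to $B$ only from the position $y_0$.

We construct a word $u'=\beta_1'\cdots\beta_s'$ from left to right. We maintain the following two conditions on the transient clusters existing at stage $j$, after $\beta_1'\cdots\beta_j'$ has been read.
\begin{enumerate}
\item[(a)] Each cluster that is not idle is mapped to its original position, which is in $B$.
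\item[(b)] The idle clusters are mapped to distinct single states of $U$.
\end{enumerate}
These conditions hold at stage $0$. Assume that they hold at stage $j-1$.

Suppose that $\beta_j$ is unmarked. Let $\beta_j'=\beta_j$ if this block is short, and otherwise let $\beta_j'$ be the short block from Lemma~\ref{blocks}(4). No transient cluster becomes idle or ceases to be idle at this step. The idle ones stay in $U$, because $\beta_j'$ is short. The others are taken from $B$ to $B$ by $\beta_j$, so they have the same images under $\beta_j'$.

Suppose that $\beta_j$ is marked. Put $\beta_j'=f^q\beta_j$, with $0\leq q\leq p$ chosen as follows. At most one cluster has $j-1$ as its last idle stage. If there is one, choose $q$ so that $f^q$ moves it to $y_0$. If there is none, choose $q$ so that $f^q$ moves no idle cluster to $y_0$; this is possible because $\abs U=p+1>\ell$. Since $f$ fixes $B$, the clusters that are not idle receive their original images. So does the cluster moved to $y_0$, if there is one. The remaining idle clusters are in $Z$ when $\beta_j$ is applied, so they stay in $U$.

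In both cases Lemma~\ref{blocks}(3) shows that the clusters which end in $U$ occupy distinct states. Moreover, every cluster that is merged at stage $j$ receives its original image. So the same mergers occur, and (a) and (b) hold at stage $j$.

It follows that $u'$ identifies every pair of states of $X$ that $u$ identifies. By minimality,
\[
\abs u\leq\abs{u'}\leq\abs u-c(N-E)+pE.
\]
Therefore $N\leq(1+p/c)E\leq5E\leq20\ell$.

Finally, if $N>0$, then $E>0$. So at some stage a transient cluster is in $U$. The rest of $u$ identifies its position with a different state of $R$, and Proposition~\ref{far} gives $\abs u\geq m^3$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
For every $n\geq72^2$ there is a strongly connected automaton with $n$ states and two letters that has the following properties.
\begin{enumerate}
\item Its augmentation module is simple over every field.
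\item It has a reset word of length at most $(n-1)^2$.
\item For every $\ell$ with $2\leq\ell\leq\sqrt n$, every $\ell$-local reset word has length at least
\[
\frac{n^{5/2}}{4500\,\ell}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Let $m=\lfloor\sqrt n/4\rfloor\geq18$ and $p=n-(10m^2-3m+1)$. From $16m^2\leq n<16(m+1)^2$ we obtain
\[
6m^2\leq p\leq6m^2+35m+14\leq8m^2=4c.
\]
In particular $\ell\leq p$. The automaton $\A(m,p)$ has $n$ states. It satisfies (1) and (2) by Theorem~\ref{simple} and Proposition~\ref{reset}.

Let $u_1\cdots u_s$ be an $\ell$-local reset word, factorized as in the definition. It contains the letter $f$, since $t$ fixes $Z$. Let $u_j=t^ifu_j'$ be the first factor containing $f$, and suppose that it is minimal on $X$. Then $u_j'$ is minimal on $Xt^if\subseteq R$, a set with at most $\ell$ elements.

Let $S$ be the image of $\Omega$ just after the first $f$. The image of every power of $t$ contains $Z$ and $a_{2c}$, so $U\subseteq S\subseteq R$. Lemma~\ref{minimal} applies to $u_j'$, which is therefore a product of blocks. The image after it again lies in $R$. By induction, the lemma applies to each of the words
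\[
u_j',\ u_{j+1},\ \ldots,\ u_s.
\]

Consider the number of states of $U$ in the current image as these words are read. It starts at $p+1$ and ends at $0$ or $1$. By Lemma~\ref{blocks}(2), a short block does not lower it, and a long block lowers it by at most one. So the words contain at least $p$ long blocks altogether. By Lemma~\ref{minimal}, at least $p/(20\ell)$ of the words contain a long block, and each of these has length at least $m^3$.

Since $m\geq\frac{18}{19}(m+1)>\frac9{38}\sqrt n$, the total length is at least
\[
\frac{pm^3}{20\ell}\geq\frac{3m^5}{10\ell}\geq\frac3{10}\left(\frac9{38}\right)^5\frac{n^{5/2}}\ell\geq\frac{n^{5/2}}{4500\,\ell}. \qedhere
\]
\end{proof}

\begin{cor}\label{greedy}
On the automata of Theorem~\ref{main}, every run of the greedy algorithm returns a word of length at least $n^{5/2}/9000$. The same holds for every algorithm that repeatedly chooses two states of the current image and identifies them by a shortest word.
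\end{cor}

\begin{proof}
All these words are $2$-local.
\end{proof}

\section{Large subsets and counterexamples}
The Pin--Frankl estimate depends only on the number of states that a set omits. One might hope for a linear estimate when the set contains almost all the states of a strongly connected synchronizing automaton. This fails even when the augmentation module is simple.

\begin{thm}\label{dense}
Let $n>d\geq40$. There is a strongly connected synchronizing automaton with $n$ states and two letters, whose augmentation module is simple over every field, with the following property. Some image $S=\Omega u$ omits at most $d$ states and is not compressed by any word of length less than $d^{3/2}/110$.
\end{thm}

\begin{proof}
Let $m=\lfloor\sqrt{d/10}\rfloor\geq2$ and $p=n-(10m^2-3m+1)\geq1$, and consider $\A(m,p)$. With $v$ as in Proposition~\ref{reset}, put
\[
S=\Omega fv^{r-1}=U\cup\{b_r\}.
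\]
This set omits $10m^2-3m-1\leq d$ states. Every pair of its states has a member in $U$. By Proposition~\ref{far}, a word compressing $S$ has length at least $m^3$. Since $m\geq\frac23\sqrt{d/10}$, we have $m^3\geq d^{3/2}/110$.
\end{proof}

A bound of $O(n^2/\abs S)$ for compressing a set $S$ would have given reset words of length $O(n^2\log n)$ by summation. Taking $d=\lfloor n/2\rfloor$ in Theorem~\ref{dense} shows that no such bound holds.

Wang and Dong~\cite{WD} study a related quantity. Let $S$ be an image of $\Omega$ that omits $d$ states, in a strongly connected synchronizing automaton with $n$ states, and let $\emptyset\neq T\subsetneq S$. They consider the length of a shortest word $u$ such that $u$ compresses $S$ or $T\not\subseteq Su$. They prove that its largest possible value is $\min\{n-\abs T,3d-1\}$ for $d=4$ and $d=5$, and they conjecture the same formula for all $d\geq4$.

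\begin{cor}
The conjecture of Wang and Dong is false. For infinitely many $d$, and all sufficiently large $n$, the largest possible value with $\abs T=1$ is at least $(d/10)^{3/2}$.
\end{cor}

\begin{proof}
Take $\A(m,p)$ with $p\geq m^3$, and let $S=U\cup\{b_r\}$ and $T=\{z_p\}$. Here $d=10m^2-3m-1$. A word compressing $S$ has length at least $m^3$. If $u$ contains $j<p$ letters $f$, then $z_{p-j}u=z_p$, so $T\subseteq Su$. Thus the length in question is at least $m^3\geq(d/10)^{3/2}$. This exceeds $3d-1$ for $m\geq30$.
\end{proof}

\begin{rmk}
We have not tried to optimize the constants. By Corollary~\ref{greedy} and the Pin--Frankl bound, the worst case of the greedy algorithm has order between $n^{5/2}$ and $n^3$. We do not know its exact order. An upper bound of order $n^{5/2}$ would follow if every subset $S$ with $\abs S\geq2$ of a synchronizing automaton could be compressed by a word of length $O(n^{3/2}+n^2/\abs S)$. Theorem~\ref{dense} shows that the first term would be necessary in such an estimate.
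\end{rmk}

\end{document}
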